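# The critical curve and the sharp lifespan for the Nakao-type system with derivative nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a damped Klein–Gordon equation and a wave equation coupled through $|v_t|^p$ and $|u_t|^q$. We prove that the critical curve is $pq=\frac{n+1}{n-1}$, for every positive damping and every nonnegative mass. Small solutions are global above the curve. On and below it we obtain matching upper and lower bounds for the lifespan. For $n\le3$ this holds for all $p,q>1$ without symmetry. For $n\ge4$ it holds for radial data and $p,q<\frac n{n-2}$. For $n\ge2$ no sign condition on the data is needed.

## 1. Introduction

Let $p,q>1$, $b,m\ge0$ and $0<\varepsilon\le1$. We consider

$$
\begin{cases}
u_{tt}-\Delta u+bu_t+m^2u=|v_t|^p,\\
v_{tt}-\Delta v=|u_t|^q,\\
(u,u_t,v,v_t)|_{t=0}=\varepsilon(u_0,u_1,v_0,v_1),
\end{cases}\tag{1.1}
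$$

on $\mathbb R^n$, with real data supported in the ball $B_R$. Put

$$
a=\frac{n-1}2,\qquad \theta=\frac1{pq-1}-a,\qquad
\delta=\begin{cases}\varepsilon&\text{if }(v_0,v_1)\ne(0,0),\\ \varepsilon^q&\text{if }(v_0,v_1)=(0,0).\end{cases}
$$

For $n\ge2$, the condition $\theta\ge0$ means $pq\le\frac{n+1}{n-1}$.

### Previous results

Chen [4] proved blow-up for $(b,m)=(1,0)$, $\theta>0$ and nonnegative data. He noted that the critical curve is open for $n\ge2$. Palmieri and Takamura [14] assumed $b>0$, $b^2\ge4m^2$, nonnegative data and $v_1\neq0$, and proved that the existence time satisfies

$$
T\le C\varepsilon^{-1/\theta}\quad(\theta>0),\qquad T\le\exp\big(C\varepsilon^{-(pq-1)}\big)\quad(\theta=0).\tag{1.2}
$$

For $(b,m)=(1,0)$, Li and Palmieri [12] extended the blow-up result to weak solutions and to a time-dependent damping in the second equation. Liu [13] also studies blow-up for Nakao-type systems. I have not been able to consult [13], and it may overlap with Theorem 2(a) below as regards the condition $b^2\ge4m^2$.

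All these results concern blow-up. I know of no earlier global existence theorem or sharp lower lifespan bound for (1.1). The recent existence results [5, 8] concern the nonlinearities $|v|^p,|u|^q$, and [6] concerns radial systems of wave equations.

### New results

A *weak solution* on $[0,T]$ is a pair $u,v\in C^1([0,T];L^1)$, supported in $|x|\le t+R$, with $|u_t|^q,|v_t|^p\in L^1([0,T]\times\mathbb R^n)$, which takes the data and solves (1.1) in distributions.

We prove existence in two cases:

* **(I)** $n\in\{1,2,3\}$, and $p,q>1$ are arbitrary.
* **(II)** $n\ge4$, the data are radial, and $1<p,q<\frac n{n-2}$.

The range in (II) contains the whole region $\theta\ge0$ and a neighbourhood of the curve $\theta=0$.

A *strong solution* is a weak solution with $u,v\in C([0,T];H^1)\cap C^1([0,T];L^2)$ such that $u_t,v_t$ are bounded in case (I), and are $O(|x|^{-(n-2)/2})$ in case (II). We show that strong solutions are unique. The lifespan $T_\varepsilon$ is the supremum of the times $T$ for which one exists.

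**Theorem 1.** *Let $b>0$ and $m\ge0$, and assume (I) or (II). Let $(u_0,u_1),(v_0,v_1)\in H^3\times H^2$ be supported in $B_R$ and not all zero. There are $\varepsilon_0,c,C>0$ such that for $0<\varepsilon\le\varepsilon_0$,*

$$
\begin{aligned}
&T_\varepsilon=\infty&&\text{if }\theta<0,\\
\exp\big(c\,\delta^{-(pq-1)}\big)\le{}&T_\varepsilon\le\exp\big(C\delta^{-(pq-1)}\big)&&\text{if }\theta=0,\\
c\,\delta^{-1/\theta}\le{}&T_\varepsilon\le C\delta^{-1/\theta}&&\text{if }\theta>0.
\end{aligned}
$$

*There is one exception: if $n=1$, $(v_0,v_1)\neq(0,0)$ and $v_1\le-|v_0'|$ everywhere, the upper bound is replaced by $T_\varepsilon<\infty$.*

Our blow-up result needs no symmetry in any dimension. It also covers the undamped wave–Klein–Gordon system.

**Theorem 2.** *Let $n\ge1$, $b,m\ge0$, $b+m>0$ and $\theta\ge0$. Let the data be integrable and supported in $B_R$.*

*(a) Suppose that for some $\omega\in S^{n-1}$ and some nonnegative $\eta\in C_c^\infty(\mathbb R)$,*

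$$
\int\big(v_1(x)\,\eta(x\cdot\omega)+v_0(x)\,\eta'(x\cdot\omega)\big)\,dx>0.\tag{P}
$$

*Then every weak solution on $[0,T]$ satisfies (1.2). Condition (P) holds whenever $\int v_1\ge0$ and $(v_0,v_1)\ne(0,0)$.*

*(b) For data of any size and sign, a weak solution that exists for all $t\ge0$ vanishes for $t\ge R$. If moreover $u,v\in C([0,\infty);H^1)\cap C^1([0,\infty);L^2)$ and $u_t,v_t$ are locally bounded, then $u=v=0$.*

Theorem 2 removes the mass restriction and the pointwise sign conditions of [14]. Theorem 1 shows that both the range $\theta\ge0$ and the bounds (1.2) are optimal. In particular it settles the critical curve problem of [4] for $n=2,3$, and for radial data when $n\ge4$. We do not treat existence for nonradial data when $n\ge4$. That case is open even for the scalar equation $\Box v=|v_t|^p$; see [7].

The motivation for the proof is that near the light cone the damping makes $u_t$ comparable in size to $|v_t|^p$. The system should therefore behave like $\Box v=|v_t|^{pq}$. Proposition 6 gives the required estimate for $u_t$ without logarithmic loss. We combine it with the local energy method of Keel–Smith–Sogge [11] and Hidano–Wang–Yokoyama [9]. Since $p$ or $q$ may be close to $1$, in case (I) we use only slightly more than $3/2$ derivatives along translations and rotations.

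**Notation.** Constants may depend on $n,p,q,b,m,R$ and the data. They do not depend on $\varepsilon$, and they depend on $T$ only where indicated. Set

$$
\nu=a(pq-1),\qquad\Lambda(T)=\int_0^T(1+t)^{-\nu}\,dt.
$$

Since $1-\nu=(pq-1)\theta$, for large $T$ the quantity $\Lambda(T)$ is comparable to $T^{(pq-1)\theta}$, $\log T$ or $1$, according as $\theta>0$, $\theta=0$ or $\theta<0$. The lifespan bounds in Theorem 1 thus say that $\Lambda(T_\varepsilon)\approx\delta^{1-pq}$.

## 2. Blow-up

In this section $b,m\ge0$ and $b+m>0$. Fix $\lambda=m+1$, a probability measure $\mu$ on $S^{n-1}$, and a real $\eta\in C_c^\infty(\mathbb R)$. Define

$$
\phi(t,x)=\int e^{\lambda(x\cdot\omega-t)}\,d\mu(\omega),\qquad\psi(t,x)=\int\eta(x\cdot\omega-t)\,d\mu(\omega).
$$

The function $\phi$ is of the type introduced by Yordanov and Zhang [15], and the use of plane waves follows Zhou [16]. Since $\Box\psi=0$, every weak solution satisfies

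$$
Q(t):=\int(v_t\psi-v\psi_t)\,dx=Q(0)+\int_0^t\!\!\int|u_t|^q\psi\,dx\,d\tau.\tag{2.1}
$$

**Proposition 3.** *Fix $c_0>0$ and $t_0\ge0$. If a weak solution on $[0,T]$ satisfies $Q(t)\ge c_0\delta$ for $t_0\le t\le T$, then $\Lambda(T)\le C\delta^{1-pq}$. Here $C$ may depend on $\mu,\eta,c_0,t_0$.*

*Proof.* Put

$$
y_1=\int u\phi\,dx,\quad y_2=\int u_t\phi\,dx,\quad H=\int|v_t|\phi\,dx,\quad f=\int|v_t|^p\phi\,dx,\quad Y(t)=\int_0^t\!\!\int|u_t|^q\phi\,dx\,d\tau.
$$

Slicing the ball by the planes $x\cdot\omega=t+R-z$ gives

$$
\int_{B_{t+R}}\phi\,dx\lesssim\int_0^\infty e^{-\lambda z}\big((t+R)z\big)^a\,dz\lesssim(1+t)^a.
$$

By Hölder's inequality,

$$
f\gtrsim(1+t)^{-a(p-1)}H^p,\qquad Y'\gtrsim(1+t)^{-a(q-1)}|y_2|^q.\tag{2.2}
$$

*Step 1: positivity for every mass.* Since $\phi_t=-\lambda\phi$ and $\Delta\phi=\lambda^2\phi$,

$$
\binom{y_1}{y_2}'=M\binom{y_1}{y_2}+\binom0f,\qquad M=\begin{pmatrix}-\lambda&1\\ \lambda^2-m^2&-\lambda-b\end{pmatrix}.
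$$

The trace of $M$ is negative and $\det M=b\lambda+m^2>0$, so $e^{tM}$ decays exponentially. Because $\lambda\ge m$, the matrix $M+(\lambda+b)\mathrm{Id}$ has nonnegative entries. Hence $(e^{tM})_{22}\ge e^{-(\lambda+b)t}$, and

$$
y_2(t)\ge J(t)-C\varepsilon e^{-ct},\qquad J(t):=\int_0^te^{-(\lambda+b)(t-\tau)}f(\tau)\,d\tau.\tag{2.3}
$$

The same computation applies to $v$, with $b=m=0$ in the matrix. The exponential is then bounded, and its $(2,2)$ entry is $e^{-\lambda t}\cosh\lambda t\ge\frac12$. Therefore, for some $C_1>0$,

$$
H(t)\ge\tfrac12Y(t)-C_1\delta.\tag{2.4}
$$

*Step 2: a first lower bound.* We have $|\psi|+|\psi_t|\lesssim\phi$. Let $\operatorname{supp}\eta\subset(-R_1,R_1)$ and $L_0=R+R_1$. If $t\ge L_0$ and $\psi_t(t,x)\neq0$, then $|x|>t-R_1$, so $v(t-L_0,x)=0$. At such points $|v(t,x)|\le\int_{t-L_0}^t|v_t(\tau,x)|\,d\tau$. Since $\phi$ decreases in time,

$$
Q(t)\lesssim H(t)+\int_{t-L_0}^tH\,d\tau.
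$$

Integrate this over a unit time interval and use Hölder's inequality. With $L=L_0+t_0+1$ we get

$$
\int_{t-L}^tH^p\,d\tau\gtrsim\delta^p\qquad(L\le t\le T).\tag{2.5}
$$

For these $t$,

$$
J(t)\gtrsim(1+t)^{-a(p-1)}\int_{t-L}^tH^p\,d\tau\gtrsim(1+t)^{-a(p-1)}\varepsilon^{pq}.
$$

So (2.3) gives $y_2\ge J/2$ for $t\ge t_1:=C\log(2/\varepsilon)$, where $C$ is large and $t_1\ge L$. Since $\Lambda(t_1)\le t_1\lesssim\delta^{1-pq}$, we may assume $T>t_1$. By (2.2),

$$
Y'(t)\gtrsim(1+t)^{-\nu}\Big(\int_{t-L}^tH^p\,d\tau\Big)^q\qquad\text{for a.e. }t\in[t_1,T].\tag{2.6}
$$

*Step 3: doubling times.* This step is a form of the slicing method of [1]. Let $Y_k=2^{k+2}C_1\delta$ for $k\ge0$. Let $\tau_k$ be the first time in $[t_1,T]$ at which $Y\ge Y_k$, with $\tau_k=T$ if there is none. By (2.5) and (2.6),

$$
\Lambda(\tau_0)-\Lambda(t_1)\lesssim\delta^{1-pq}.
$$

Set $h_k=2^{-k(pq-1)/(2q)}\le1$. If $\tau_k+h_k<t<\tau_{k+1}$, then $Y(t)<2Y_k$, and (2.4) gives $H\ge Y_k/4$ on $[t-h_k,t]$. Hence $Y'(t)\gtrsim(1+t)^{-\nu}h_k^qY_k^{pq}$. Integrating,

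$$
\Lambda(\tau_{k+1})-\Lambda(\tau_k)\le h_k+Ch_k^{-q}Y_k^{1-pq}\lesssim h_k+2^{-k(pq-1)/2}\delta^{1-pq}.
$$

Since $Y(T)<\infty$, we have $\tau_k=T$ for large $k$. Summing over $k$ proves the proposition. ∎

**Proof of Theorem 2(a).** Take $\mu$ to be the point mass at $\omega$. By (P) and (2.1), $Q(t)\ge Q(0)=c_0\varepsilon$ with $c_0>0$. Proposition 3 gives (1.2).

Now suppose that $\int v_1\ge0$ and that (P) fails. For each $\omega$, the left side of (P), as a functional of $\eta$, is then a nonpositive compactly supported measure. Its total mass is $\int v_1\ge0$, so it vanishes. Taking its Fourier transform gives $\hat v_1(\tau\omega)=i\tau\hat v_0(\tau\omega)$ for all $\tau\in\mathbb R$ and all $\omega$. Replacing $(\tau,\omega)$ by $(-\tau,-\omega)$ shows that $v_0=v_1=0$. ∎

**Proof of Theorem 2(b).** The scheme, vanishing for large times followed by backward uniqueness, is that of John [10]. We may absorb $\varepsilon$ into the data and take $\varepsilon=1$.

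Suppose that $\operatorname{supp}u_t$ contains a point $(t_*,x_*)$ with $t_*>R$. Choose $\omega$ with $x_*\cdot\omega\le0$, and let $\mu$ be the point mass at $\omega$. Choose $\eta\ge0$ supported in $(-\infty,-R)$ and positive at $x_*\cdot\omega-t_*$. Then $Q(0)=0$, and $Q(t)\ge c_0>0$ for $t\ge t_*+1$. Proposition 3 makes $\Lambda$ bounded, which is false because $\nu\le1$.

Thus $u_t=0$ for $t>R$. For these times $|v_t|^p=(m^2-\Delta)u(R,\cdot)$, so $v_t$ is a free wave supported in $|x|\le2R$.

For each $\omega$, the Radon transform $g(t,z)=\int_{x\cdot\omega=z}v_t$ solves the one-dimensional wave equation for $t>R$ and vanishes for $|z|>2R$. The distributions $g_t\pm g_z$ are constant along characteristics, and every characteristic leaves this strip. Hence $g=0$, and so $v_t=0$ for $t>R$.

It follows that $\Delta v=(m^2-\Delta)u=0$ for $t>R$. Compact support gives $u=v=0$ there. The last assertion follows from the energy inequality and Gronwall's lemma, applied backward in time. ∎

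## 3. Linear estimates

From now on $b>0$, and (I) or (II) holds. Write $P=\Box+b\partial_t+m^2$, $\mathcal E=H^1\times L^2$ and $I=[0,T]$. For a source $F$, let $\mathcal WF$ and $\mathcal KF$ be the **time derivatives** of the solutions of $\Box w=F$ and $Pw=F$, respectively, with zero data.

Put $\kappa=0$ in case (I). In case (II) fix $\kappa$ with

$$
\tfrac14(n-2)(\max\{p,q\}-1)<\kappa<\tfrac12.
$$

Let $\zeta(x)=\min\{1,|x|\}^\kappa$. If $\zeta F\in L^2L^2$, then $F\in L^2H^{-1}$, by Hardy's inequality in case (II). So $\mathcal WF$ and $\mathcal KF$ are defined for such sources, and the estimates below extend to them by density.

Let $A_0=B_1$ and $A_j=B_{2^j}\setminus B_{2^{j-1}}$ for $j\ge1$. With $\rho=2q$, define

$$
|f|_{j,r}=\|f\|_{L^r(I;L^2(A_j))},\qquad
\|f\|_{\mathcal V}=\|f\|_{L^\infty(I;L^2)}+\sup_{r>0}r^{-1/2}\|f\|_{L^2(I\times B_r)},
$$

$$
\|f\|_{S(J)}=\|f\|_{L^\infty(J;L^2(B_8))}+\|\zeta^{-1}f\|_{L^2(J\times B_8)},\qquad
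\|f\|_{\rm loc}=\Big(\sum_{l\ge0}\|f\|^\rho_{S([l,l+1]\cap I)}\Big)^{1/\rho}.
$$

All estimates in this section hold, with the same proofs, for functions with values in a separable Hilbert space.

### The wave equation

The following local energy estimate is standard. We include a proof that covers $n=1,2$.

**Lemma 4.** *If $\Box w=G_1+G$ on $I\times\mathbb R^n$ and $G$ is supported in $|x|\le r'$, then, uniformly in $r'>0$,*

$$
\|\nabla w\|_{L^\infty L^2}+\|w_t\|_{\mathcal V}\lesssim\|\nabla_{t,x}w(0)\|_2+\|G_1\|_{L^1L^2}+\sqrt{r'}\,\|G\|_{L^2L^2}.
$$

*Proof.* First let the data and $G_1$ vanish. We claim that

$$
\|\mathcal WG\|_{L^2(I\times B_r)}\lesssim\sqrt{rr'}\,\|G\|_{L^2L^2}.\tag{3.1}
$$

Suppose $r\ge r'$. Let $I_k=[kr,(k+1)r)$ and $G^k=1_{I_k}G$. On $|x|\le t/2$ the kernel of $\cos(t|D|)$ vanishes if $n=1$, and is $O(t^{-n})$ if $n\ge2$. Thus, for $l-k\ge5$,

$$
\|\mathcal WG^k\|_{L^2(I_l\times B_r)}\lesssim(l-k)^{-2}r^{1-n/2}(r')^{n/2}\|G^k\|_{L^2L^2}\le(l-k)^{-2}\sqrt{rr'}\,\|G^k\|_{L^2L^2}.
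$$

For $0\le l-k<5$ the left side is at most $\sqrt r\,\|\mathcal WG^k\|_{L^\infty L^2}$. By Young's inequality, (3.1) follows once we know that

$$
\|\mathcal WG^k\|_{L^\infty L^2}\lesssim\sqrt{r'}\,\|G^k\|_{L^2L^2}.
$$

When $r=r'$ this follows from Cauchy–Schwarz in time. So (3.1) holds for $r=r'$, and the energy identity gives

$$
\|\nabla_{t,x}w\|_{L^\infty L^2}^2\le2\iint|G||w_t|\lesssim r'\|G\|_{L^2L^2}^2.\tag{3.2}
$$

Applying (3.2) to $G^k$ now proves (3.1) for all $r\ge r'$. The adjoint of $\mathcal W$ is its time reversal, so (3.1) also holds for $r<r'$.

Finally, the dual of (3.2) is $\|e^{\pm it|D|}g\|_{L^2(I\times B_{r'})}\lesssim\sqrt{r'}\|g\|_2$. This handles the data and, by Minkowski's inequality, the source $G_1$. ∎

Decompose $B_1$ into dyadic shells and use $\kappa<\frac12$. This gives

$$
\|\zeta^{-1}f\|_{L^2(I\times B_8)}\lesssim\|f\|_{\mathcal V},\qquad\|\mathcal WG\|_{\mathcal V}\lesssim\sum_{j\ge0}2^{j/2}|\zeta G|_{j,2}.\tag{3.3}
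$$

We also need a version on finite intervals. If $\Box w=G_1+G_2$ or $Pw=G_1+G_2$ on $[0,\tau]$, where $\tau\le T$, then on that interval

$$
\|(w,w_t)\|_{L^\infty\mathcal E}+\|\zeta^{-1}w_t\|_{L^2L^2}\le C_T\big(\|(w,w_t)(0)\|_{\mathcal E}+\|G_1\|_{L^1L^2}+\|\zeta G_2\|_{L^2L^2}\big).\tag{3.4}
$$

To see this, use Lemma 4 with the same decomposition inside $B_1$, and Hölder's inequality in time outside $B_1$. Treat $bw_t+m^2w$ as an $L^1L^2$ source, bound $w$ by integrating $w_t$, and apply Gronwall's lemma.

### The damped equation

Put $N=\frac n2+1$.

**Lemma 5.** *(a) Let $E,E'$ be bounded measurable sets at distance $d$. If $Pw=0$, with data $g=(g_0,g_1)\in\mathcal E$ vanishing outside $E'$, then for $t\ge0$,*

$$
\|w_t(t)\|_{L^2(E)}\lesssim\big(1+|E|^{1/2}|E'|^{1/2}\big)(1+t+d^2)^{-N}\|g\|_{\mathcal E}.
$$

*If $E=B_8$, the same bound holds for $\|w_t\|_{S([t,t+1])}$.*

*(b) $\|\mathcal KF\|_{L^\rho L^2}\lesssim\|F\|_{L^\rho L^2}$.*

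*Proof.* If $m>0$, put $\chi=0$. If $m=0$, take a radial $\chi\in C_c^\infty(\{|\xi|<b/4\})$ equal to $1$ near the origin.

On $\operatorname{supp}(1-\chi)$ we have $|\xi|^2+m^2\gtrsim1+|\xi|^2$. There, for small $c_*>0$, the quantity

$$
e=|\hat w_t|^2+(|\xi|^2+m^2)|\hat w|^2+c_*\operatorname{Re}(\hat w_t\overline{\hat w})
$$

is comparable to $|\hat w_t|^2+(1+|\xi|^2)|\hat w|^2$ and satisfies $e'\le-ce$. Hence $w^h=(1-\chi(D))w$ satisfies

$$
\|(w^h,w^h_t)(t)\|_{\mathcal E}\lesssim e^{-ct}\|g\|_{\mathcal E}.\tag{3.5}
$$

By (3.4), the same bound holds for $\|w^h_t\|_{S([t,t+1])}$.

For $m=0$ we have $\chi(D)w_t=k_0*g_0+k_1*g_1$, where

$$
\hat k_0=-\chi|\xi|^2\frac{e^{\lambda_+t}-e^{\lambda_-t}}{\lambda_+-\lambda_-},\qquad
\hat k_1=\chi\frac{\lambda_+e^{\lambda_+t}-\lambda_-e^{\lambda_-t}}{\lambda_+-\lambda_-},\qquad
\lambda_\pm=-\frac b2\pm\sqrt{\frac{b^2}4-|\xi|^2}.
$$

On $\operatorname{supp}\chi$ the roots are smooth functions of $|\xi|^2$, with $-\lambda_+\approx|\xi|^2$, $\lambda_-\le-b/2$ and $\lambda_+-\lambda_-\approx1$. In both symbols the coefficient of $e^{\lambda_+t}$ is $|\xi|^2$ times a smooth function. Therefore

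$$
|\partial_\xi^\alpha\hat k_i|\lesssim(1+t)^{|\alpha|/2-1}e^{-c(1+t)|\xi|^2}.
$$

Using $|\alpha|=0$ and $|\alpha|=n+2$ gives $|k_i(t,x)|\lesssim(1+t+|x|^2)^{-N}$. Consequently, on $E$,

$$
|\chi(D)w_t|\lesssim|E'|^{1/2}(1+t+d^2)^{-N}\|g\|_{\mathcal E}.
$$

By finite propagation speed, both quantities in (a) vanish if $t+1<d$. Otherwise $e^{-ct}\lesssim(1+t+d^2)^{-N}$. Since $\zeta^{-1}\in L^2(B_8)$, this proves (a).

For (b), the part $(1-\chi(D))\mathcal K$ is bounded by (3.5) and Young's inequality. The remaining part has space-time symbol

$$
\mathfrak m(\tau,\xi)=\frac{i\tau\chi(\xi)}{|\xi|^2-\tau^2+ib\tau}.
$$

On $\operatorname{supp}\chi$ the denominator has modulus $\gtrsim|\tau|+\tau^2$, so $|\mathfrak m|+|\tau\partial_\tau\mathfrak m|\lesssim1$. We apply the Hilbert-space Mikhlin theorem [2, Theorem 6.1.6] with $\mathcal H=L^2_x$. It states that an operator-valued symbol with $\|\mathfrak m(\tau)\|+\|\tau\mathfrak m'(\tau)\|$ bounded is a multiplier on $L^\rho(\mathbb R;\mathcal H)$ for $1<\rho<\infty$. ∎

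The key estimate says that $\mathcal K$ preserves spatial decay with no loss.

**Proposition 6.** *If $|\gamma|<n/2$, then*

$$
\|\mathcal KF\|_{\rm loc}+\sup_{j\ge0}2^{\gamma j}|\mathcal KF|_{j,\rho}\lesssim|\zeta F|_{0,2}+\sup_{k\ge1}2^{\gamma k}|F|_{k,\rho}.\tag{3.6}
$$

*If $Pw=0$ with data $g\in\mathcal E$ supported in $B_{R+1}$, then*

$$
\|w_t\|_{\rm loc}+\sup_{j\ge0}2^j|w_t|_{j,\rho}\lesssim\|g\|_{\mathcal E}.\tag{3.7}
$$

*Proof.* Let $\Gamma_k(t)=(|t|+4^k)^{-N}$. Its $L^1(\mathbb R)$ and $\ell^1(\mathbb Z)$ norms are $O(2^{-nk})$, and a unit shift changes it by at most a constant factor. Write $F_k=1_{A_k}F$.

Let $k\ge1$. If $|j-k|\ge2$, then $\operatorname{dist}(A_j,A_k)\approx2^{\max(j,k)}$. Duhamel's formula and Lemma 5(a) give

$$
\|\mathcal KF_k(t)\|_{L^2(A_j)}\lesssim2^{n(j+k)/2}\int\Gamma_{\max(j,k)}(t-\tau)\|F_k(\tau)\|_2\,d\tau.
$$

In the same way,

$$
\|\mathcal KF_k\|_{S([l,l+1])}\lesssim2^{nk/2}\int\Gamma_k(l-\tau)\|F_k(\tau)\|_2\,d\tau.
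$$

Use Young's inequality, and use Lemma 5(b) when $|j-k|\le1$. For all $j\ge0$ we obtain

$$
|\mathcal KF_k|_{j,\rho}\lesssim2^{-n|j-k|/2}|F|_{k,\rho},\qquad\|\mathcal KF_k\|_{\rm loc}\lesssim2^{-nk/2}|F|_{k,\rho}.\tag{3.8}
$$

For $k=0$, let $w^i$ solve $Pw^i=1_{[i,i+1]}(t)F_0$ with zero data, and put $c_i=\|\zeta F_0\|_{L^2([i,i+1]\times B_1)}$. On $[i,i+1]$ the function $w^i$ is supported in $|x|\le2$ and is controlled by (3.4) on a unit interval. Afterwards it is a free solution, and Lemma 5(a) applies. Hence

$$
\|w^i_t(t)\|_{L^2(A_j)}\lesssim2^{nj/2}\Gamma_j(t-i)\,c_i,\qquad\|w^i_t\|_{S([l,l+1])}\lesssim\Gamma_0(l-i)\,c_i.
$$

Since $\|c\|_{\ell^\rho}\le\|c\|_{\ell^2}=|\zeta F|_{0,2}$, Young's inequality gives (3.8) for $k=0$, with $|\zeta F|_{0,2}$ in place of $|F|_{0,\rho}$. Summing over $k$ and using $|\gamma|<n/2$ proves (3.6).

For (3.7), Lemma 5(a) gives

$$
|w_t|_{j,\rho}\lesssim2^{nj/2}\|\Gamma_j\|_{L^\rho}\|g\|_{\mathcal E}\lesssim2^{-j(n/2+2-2/\rho)}\|g\|_{\mathcal E}\le2^{-j}\|g\|_{\mathcal E}.
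$$

It also gives $\|w_t\|_{S([l,l+1])}\lesssim\Gamma_0(l)\|g\|_{\mathcal E}$, which is summable. ∎

## 4. Nonlinear estimates

The lemmas in this section are stated for $p$. They hold equally for $q$.

### A composition estimate

Fix $\sigma$ and $s$ with

$$
\tfrac12<\sigma<\min\{1,\,p-\tfrac12,\,q-\tfrac12\},\qquad s=1+\sigma.
$$

The next estimate is known in the theory of composition operators; see the survey [3]. We give a direct proof.

**Lemma 7.** *For real $f\in H^s(\mathbb R)$ we have $\||f|^p\|_{H^s}\lesssim\|f\|_\infty^{p-1}\|f\|_{H^s}$. The same holds on the circle.*

*Proof.* The periodic case follows by multiplying by a cutoff equal to $1$ on several periods. On the line, normalize $\|f\|_\infty=1$, and note that $f\in C^1$. The $H^1$ bound is immediate.

Write $\Delta_hf(x)=f(x+h)-f(x)$, and put

$$
d(x)^2=\int_{\mathbb R}\frac{|\Delta_hf'(x)|^2}{|h|^{1+2\sigma}}\,dh,\qquad\text{so that}\quad\|d\|_2\lesssim\|f\|_{H^s}.
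$$

Let $g(y)=p|y|^{p-1}\operatorname{sgn}y$. Then $(|f|^p)'=g(f)f'$, and

$$
\Delta_h\big(g(f)f'\big)=g(f(\cdot+h))\,\Delta_hf'+f'\,\Delta_h(g\circ f).
$$

Since $g(f)$ is bounded, it suffices to prove

$$
\iint|f'(x)|^2\frac{|\Delta_h(g\circ f)(x)|^2}{|h|^{1+2\sigma}}\,dh\,dx\lesssim\|d\|_2^2.\tag{4.1}
$$

Choose $\alpha\le p-1$ with $\sigma-\frac12<\alpha<\sigma$, and put $\beta=2(\sigma-\alpha)\in(0,1)$. For $y,y+z\in[-1,1]$,

$$
|g(y+z)-g(y)|\lesssim\min\{|z|^\alpha,\ |y|^{\alpha-1}|z|\}.
$$

Also, by Cauchy–Schwarz, $|\Delta_hf(x)-hf'(x)|\le|h|^{1+\sigma}d(x)$.

For almost every $x$ with $f'(x)\ne0$ we have $f(x)\neq0$ and $0<d(x)<\infty$. For such $x$ define $h_0$ by $h_0^\sigma d(x)=|f'(x)|$.

The range $|h|>h_0$ contributes at most $C|f'|^2h_0^{-2\sigma}=Cd(x)^2$ to the $h$-integral in (4.1). For $|h|\le h_0$ we have $|\Delta_hf|\le2|hf'|$, so this range contributes at most

$$
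C|f'|^2\int_{\mathbb R}\min\big\{|hf'|^{2\alpha},\,|f|^{2\alpha-2}|hf'|^2\big\}\frac{dh}{|h|^{1+2\sigma}}=C'|f'|^{2+2\sigma}|f|^{-\beta}.
$$

It remains to integrate this last expression in $x$. For $k\in\mathbb Z$, consider the components $J$ of $\{2^{k-1}<|f'|<2^{k+2}\}$ that meet $\{2^k\le|f'|<2^{k+1}\}$. As $k$ varies, these intervals cover $\{f'\ne0\}$ with overlap at most three.

On such an interval $f$ is monotone, so $|J|\le2^{2-k}$. The substitution $y=f(x)$ gives

$$
\int_J|f'|^{2+2\sigma}|f|^{-\beta}\,dx\lesssim2^{k(1+2\sigma)}\int_{-1}^1|y|^{-\beta}\,dy\lesssim2^{k(1+2\sigma)}.
$$

At the endpoints of $J$ we have $|f'|\in\{2^{k-1},2^{k+2}\}$, so $\operatorname{osc}_Jf'\ge2^{k-1}$. The scaled embedding $H^\sigma(J)\subset C(\overline J)$ gives

$$
2^{2k}\lesssim(\operatorname{osc}_Jf')^2\lesssim|J|^{2\sigma-1}\iint_{J\times J}\frac{|f'(x)-f'(y)|^2}{|x-y|^{1+2\sigma}}\,dx\,dy\lesssim2^{-k(2\sigma-1)}\int_Jd^2.
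$$

Thus $2^{k(1+2\sigma)}\lesssim\int_Jd^2$. Summing over all the intervals proves (4.1). ∎

### The space $X$

In case (II), put $\mathcal Df=(f,\nabla f)$, and let $X$ be the space of radial $H^1$ functions.

In case (I), let $Z$ range over the vector fields $\partial_i$ and $\Omega_{ik}=x_i\partial_k-x_k\partial_i$ with $i<k$. Let $\Phi_h^Z$ be the flow of $Z$, and put $\Delta_h^Zf=f\circ\Phi^Z_h-f$. Define the linear, Hilbert-space-valued operator

$$
\mathcal Df=\Big(f,\ Zf,\ |h|^{-\frac12-\sigma}\Delta^Z_hf,\ |h|^{-\frac12-\sigma}\Delta_h^ZZf\Big)_Z,
$$

where the last two entries are regarded as elements of $L^2((-1,1),dh)$. Let $X=\{f\in L^2:\mathcal Df\in L^2\}$.

In both cases we set $\|f\|_X=\|\mathcal Df\|_2$. The operator $\mathcal D$ commutes with $\Box$, $P$, $\mathcal W$ and $\mathcal K$.

**Lemma 8.** *In case (I), every real $f\in X$ satisfies*

$$
\|(1+|x|)^af\|_\infty\lesssim\|f\|_X,\qquad\||f|^p\|_X\lesssim\|f\|_\infty^{p-1}\|f\|_X.
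$$

*Proof.* By Fubini's theorem, the contribution of each $Z$ to $\|f\|_X^2$ is comparable to an integral, over the orbits of $Z$, of the squared $H^s$ norm of $h\mapsto f(\Phi^Z_hx)$. The parameter $h$ runs over $\mathbb R$ for translations and over $\mathbb R/2\pi\mathbb Z$ for rotations. The second estimate therefore follows from Lemma 7.

For the first estimate, write $\langle z\rangle=(1+|z|^2)^{1/2}$. The flows act unitarily on $L^2$, so the spectral theorem gives

$$
\|f\|_X^2\approx\|f\|_{H^s}^2+\sum_\Omega\|\langle i\Omega\rangle^sf\|_2^2.
$$

Since $s>\frac32\ge\frac n2$, we have $\|f\|_\infty\lesssim\|f\|_X$. This suffices for $n=1$.

For $n=2,3$, decompose $f=\sum_\ell f_\ell$ by the degree of spherical harmonics. These orthogonal projections commute with rotations and with the Laplacian. Hence the numbers $N_\ell=\|f_\ell\|_X$ satisfy $\sum N_\ell^2\lesssim\|f\|_X^2$. By interpolation,

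$$
\ell(\ell+n-2)\|f_\ell\|_2^2=\sum_\Omega\|\Omega f_\ell\|_2^2\lesssim N_\ell^{2/s}\|f_\ell\|_2^{2-2/s}.
$$

Thus $\|f_\ell\|_2\lesssim\langle\ell\rangle^{-s}N_\ell$. Interpolating with the $H^s$ norm gives $\|\nabla f_\ell\|_2\lesssim\langle\ell\rangle^{1-s}N_\ell$. Integration along rays then gives

$$
r^{n-1}\|f_\ell(r\,\cdot)\|^2_{L^2(S^{n-1})}\le2\|f_\ell\|_2\|\nabla f_\ell\|_2\lesssim\langle\ell\rangle^{1-2s}N_\ell^2.
$$

A spherical harmonic of degree $\ell$ has supremum at most $C\langle\ell\rangle^{(n-2)/2}$ times its $L^2$ norm. Therefore

$$
|x|^a|f(x)|\lesssim\sum_\ell\langle\ell\rangle^{(n-1)/2-s}N_\ell\lesssim\|f\|_X,
$$

by Cauchy–Schwarz and $s>n/2$. ∎

Let $A_j^*=\bigcup_{|k-j|\le3}A_k$. In particular $A_0^*=B_8$.

**Lemma 9.** *In both cases, every real $f\in X$ satisfies*

$$
\|\mathcal D|f|^p\|_{L^2(A_j)}\lesssim2^{-ja(p-1)}\|\mathcal Df\|_{L^2(A_j^*)}^p\qquad(j\ge1),\tag{4.2}
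$$

$$
\|\zeta\,\mathcal D|f|^p\|_{L^2(A_0)}\lesssim\|\mathcal Df\|_{L^2(B_8)}^{p-1}\,\|\zeta^{-1}\mathcal Df\|_{L^2(B_8)}.\tag{4.3}
$$

*Proof.* *Case (I).* Here $\zeta=1$. For $j\ge0$ choose radial cutoffs $\chi_j$ with uniformly bounded derivatives, equal to $1$ within distance $2$ of $A_j$ and to $0$ beyond distance $3$. The flows with $|h|\le1$ change $|x|$ by at most $1$. Hence $\mathcal D|f|^p=\mathcal D|\chi_jf|^p$ on $A_j$.

The product rules for $Z$ and $\Delta_h^Z$, together with $\Omega_{ik}\chi_j=0$ and $\sigma<1$, give $|\mathcal D(\chi_jf)|\lesssim1_{A_j^*}|\mathcal Df|$. By Lemma 8, $\|\chi_jf\|_\infty\lesssim2^{-ja}\|\chi_jf\|_X$. The second estimate of Lemma 8, applied to $\chi_jf$, now gives both claims.

*Case (II).* We have $|\mathcal D|f|^p|\lesssim|f|^{p-1}|\mathcal Df|$. Integration in the radial variable and Cauchy–Schwarz give

$$
|f|\lesssim2^{-ja}\|f\|_{H^1(A_j)}\ \text{ on }A_j\ (j\ge1),\qquad|f(x)|\lesssim|x|^{-(n-2)/2}\|f\|_{H^1(B_2)}\ \text{ on }A_0.\tag{4.4}
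$$

The claims follow because $(n-2)(p-1)/2<2\kappa$. ∎

## 5. Global existence and lower bounds

Let $U^{\rm fr}$ and $V^{\rm fr}$ be the time derivatives of the solutions of $Pu=0$ and $\Box v=0$ with data $(u_0,u_1)$ and $(v_0,v_1)$. In terms of $(U,V)=(u_t,v_t)$, the system reads

$$
U=\varepsilon U^{\rm fr}+\mathcal K|V|^p,\qquad V=\varepsilon V^{\rm fr}+\mathcal W|U|^q.\tag{5.1}
$$

**Proposition 10.** *Under the hypotheses of Theorem 1, strong solutions are unique. There is $c>0$ such that a strong solution exists on $[0,T]$ whenever $(1+\Lambda(T))\,\delta^{pq-1}\le c$. It satisfies*

$$
\|u_t-\varepsilon U^{\rm fr}\|_{L^\infty(0,T;X)}\le C_T\,\delta^p.\tag{5.2}
$$

*Proof.* The data are compactly supported and lie in $H^3\times H^2$. Hence their images under $\mathcal D$ lie in $\mathcal E$ and are supported in $B_{R+1}$. Define

$$
V_0=0,\qquad U_i=\varepsilon U^{\rm fr}+\mathcal K|V_i|^p,\qquad V_{i+1}=\varepsilon V^{\rm fr}+\mathcal W|U_i|^q.
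$$

All iterates are supported in $|x|\le t+R$.

*Step 1: uniform bounds.* Put $M_i=\|\mathcal DV_i\|_{\mathcal V}$ and

$$
\gamma=\min\{a(p-1),1\}-\frac1{2q}.
$$

Then $-\frac12<\gamma<1$, and $\gamma<0$ if $n=1$. So $|\gamma|<n/2$ in every dimension.

Interpolating the two parts of the $\mathcal V$ norm gives $|\mathcal DV_i|_{j,2pq}\le2^{j/(2pq)}M_i$. By Lemma 9 and (3.3),

$$
\big|\zeta\mathcal D|V_i|^p\big|_{0,2}\lesssim M_i^p,\qquad
\big|\mathcal D|V_i|^p\big|_{j,2q}\lesssim2^{-ja(p-1)+j/(2q)}M_i^p\le2^{-\gamma j}M_i^p\quad(j\ge1).
$$

Only finitely many shells meet the support, so (3.4) gives

$$
\|U_i-\varepsilon U^{\rm fr}\|_{L^\infty(I;X)}\le C_TM_i^p.\tag{5.3}
$$

Proposition 6 gives, with constants independent of $T$,

$$
\|\mathcal DU_i\|_{\rm loc}\lesssim\varepsilon+M_i^p,\qquad|\mathcal DU_i|_{j,2q}\lesssim\varepsilon2^{-j}+M_i^p2^{-\gamma j}\quad(j\ge0).
$$

Now apply Lemma 9 with exponent $q$. Using (4.3) on each unit time interval, we find

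$$
\big|\zeta\mathcal D|U_i|^q\big|_{0,2}\lesssim\|\mathcal DU_i\|_{\rm loc}^q\lesssim\varepsilon^q+M_i^{pq}.
$$

For $j\ge1$, (4.2) gives

$$
2^{j/2}\big|\mathcal D|U_i|^q\big|_{j,2}\lesssim\varepsilon^q2^{j(1/2-q)}+M_i^{pq}\,2^{j(1-\nu')},
$$

where

$$
\nu'=a(q-1)+\gamma q+\tfrac12=\min\{\nu,\ a(q-1)+q\}.
$$

Only indices with $2^{j-1}\le T+R+1$ contribute. If $\nu\le1$ then $\nu'=\nu$, and if $\nu>1$ then $\nu'>1$. In either case the sum of $2^{j(1-\nu')}$ over these indices is $O(1+\Lambda(T))$.

By Lemma 4 and the definition of $\delta$, we have $\varepsilon\|\mathcal DV^{\rm fr}\|_{\mathcal V}+\varepsilon^q\lesssim\delta$. So (3.3) yields

$$
M_{i+1}\le C_0\delta+C_0(1+\Lambda(T))M_i^{pq}.
$$

If $c\le(2C_0)^{-pq}$, induction gives $M_i\le2C_0\delta$ for all $i$. By (5.3), both sequences of iterates are bounded in $L^\infty(I;X)$.

*Step 2: convergence and uniqueness.* In this step constants may depend on $T$ and on the bound $K$ below. Consider functions $f,\tilde f$ bounded by $K$ in case (I), and by $K|x|^{-(n-2)/2}$ in case (II). The iterates satisfy such a bound uniformly, by Lemma 8 and (4.4). The time derivatives of any strong solution satisfy one by definition.

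By the choice of $\kappa$, for every $c_*>0$ there is $C$ such that

$$
\big||f|^p-|\tilde f|^p\big|+\big||f|^q-|\tilde f|^q\big|\le(c_*\zeta^{-2}+C)\,|f-\tilde f|.
$$

Put $\|f\|_{[\tau]}=\|f\|_{L^\infty(0,\tau;L^2)}+\|\zeta^{-1}f\|_{L^2(0,\tau;L^2)}$. This is finite for the iterates and for the time derivatives of strong solutions. Split the source according to the two terms above, take $c_*$ small, and apply (3.4). This gives

$$
\|\mathcal K(|f|^p-|\tilde f|^p)\|_{[\tau]}+\|\mathcal W(|f|^q-|\tilde f|^q)\|_{[\tau]}\le\tfrac14\|f-\tilde f\|_{[\tau]}+C_2\int_0^\tau\|f-\tilde f\|_{[t]}\,dt.
$$

Both nonlinear maps therefore have Lipschitz constant at most $\frac12$ in the norm $\sup_{\tau\le T}e^{-4C_2\tau}\|\cdot\|_{[\tau]}$. This proves uniqueness. It also shows that the iterates converge to a solution $(U,V)$ of (5.1).

The bounds in $L^\infty(I;X)$ pass to the limit by weak compactness. In particular (5.3) gives (5.2). The pointwise bounds show that $|V|^p,|U|^q\in L^\infty L^2$; in case (II) this uses $p,q<\frac n{n-2}$. Solving the linear equations with these sources gives a strong solution with $(u_t,v_t)=(U,V)$. ∎

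If $\theta<0$, then $\Lambda$ is bounded, so Proposition 10 gives $T_\varepsilon=\infty$ for small $\varepsilon$. If $\theta\ge0$, it gives the lower bounds in Theorem 1.

## 6. Upper bounds without sign conditions

Let $\theta\ge0$. For any fixed $t_0$ and small $\varepsilon$, Proposition 10 gives $T_\varepsilon>t_0$. By (5.2) and uniqueness,

$$
u_t=\varepsilon U^{\rm fr}+O(\varepsilon^p)\quad\text{in }L^q([0,t_0]\times\mathbb R^n).\tag{6.1}
$$

Here we used compact support, together with $X\subset L^\infty$ in case (I) and $q<2$ in case (II). We distinguish four cases.

**Case 1: (P) holds.** Theorem 2(a) gives the upper bound.

**Case 2: $v_0=v_1=0$.** The function $U^{\rm fr}$ does not vanish identically on $[0,1]\times\mathbb R^n$. Otherwise $u_1=0$ and $(m^2-\Delta)u_0=0$, so all the data would vanish.

Take $\mu$ to be a point mass, and take $\eta\ge0$ equal to $1$ on $[-R-2,R+1]$. By (2.1) and (6.1),

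$$
Q(t)\ge\int_0^1\!\!\int|u_t|^q\,dx\,d\tau\gtrsim\varepsilon^q=\delta\qquad(t\ge1).
$$

Proposition 3 gives the upper bound.

**Case 3: $n\ge2$, $(v_0,v_1)\ne(0,0)$ and (P) fails.** By Theorem 2(a), $\int v_1<0$. We construct a free wave $\psi$ that equals $-1$ on the support of the data and is eventually nonnegative on the support of the solution.

Let $\mu$ be normalized surface measure. Take $\eta=K\eta_+-\eta_-$, with smooth $0\le\eta_\pm\le1$ chosen as follows:

* $\eta_-$ is supported in $(-R-1,R+1)$ and equals $1$ on $[-R,R]$.
* $\eta_+$ is supported in $(-R-4,-R-1)$ and equals $1$ on $[-R-3,-R-2]$.

At $t=0$ we have $\psi=-1$ and $\psi_t=0$ on $B_R$. Hence $Q(0)=\varepsilon\left|\int v_1\right|$.

We claim that for large $K$ we have $\psi\ge0$ whenever $t\ge t_0:=3R+4$ and $r=|x|\le t+R$. If $r\le t-R-1$, then $\eta_-$ does not contribute and the claim is clear.

Suppose instead that $t-R-1<r\le t+R$, so that $r\ge2R+3$. Under $\mu$, the variable $y=r-x\cdot\omega$ has density

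$$
c_n\,r^{-a}y^{a-1}(2-y/r)^{a-1},\qquad0<y<2r.
$$

For $0<y\le2R+3$ this is comparable to $r^{-a}y^{a-1}$. The term $\eta_-$ contributes only for $y<2R+1$. The term $\eta_+$ equals $1$ on a $y$-interval of length one contained in $[1,2R+3]$. Since $a>0$, we get $\psi\ge r^{-a}(cK-C)$, which proves the claim.

By (2.1) and (6.1), for $t\ge t_0$ and small $\varepsilon$,

$$
Q(t)\ge\varepsilon\Big|\int v_1\Big|-C\int_0^{t_0}\!\!\int|u_t|^q\,dx\,d\tau\ge\varepsilon\Big|\int v_1\Big|-C\varepsilon^q\gtrsim\varepsilon.
$$

Proposition 3 gives the upper bound.

**Case 4: $n=1$, $(v_0,v_1)\ne(0,0)$ and (P) fails.** Integration by parts shows that the failure of (P) means $v_1\le-|v_0'|$ everywhere. This is the exceptional case of Theorem 1. If $T_\varepsilon=\infty$, uniqueness would give a nonzero global strong solution, contrary to Theorem 2(b). Hence $T_\varepsilon<\infty$.

This completes the proof of Theorem 1. ∎

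## References

1. R. Agemi, Y. Kurokawa, H. Takamura, *Critical curve for p-q systems of nonlinear wave equations in three space dimensions*, J. Differential Equations 167 (2000).
2. J. Bergh, J. Löfström, *Interpolation Spaces. An Introduction*, Springer, 1976.
3. G. Bourdaud, W. Sickel, *Composition operators on function spaces with fractional order of smoothness*, RIMS Kôkyûroku Bessatsu B26 (2011), 93–132.
4. W. Chen, *Blow-up and lifespan estimates for Nakao's type problem with nonlinearities of derivative type*, arXiv:2005.01294.
5. W. Chen, *Small data global in-time existence for Nakao's problem in two and three space dimensions*, arXiv:2607.11430; *Sharp lifespan estimates for Nakao's problem in one space dimension*, arXiv:2607.14736.
6. W. Dai, M. Liu, C. Wang, *Long-time existence for wave systems with derivative nonlinearities*, arXiv:2611.27078.
7. W. Dai, C. Wang, *Strichartz estimates for Klein-Gordon equations on asymptotically hyperbolic manifolds with applications*, arXiv:2610.11827.
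8. V. Georgiev, K. Kita, *Critical exponent for Nakao's problem in three space dimensions*, arXiv:2611.33800.
9. K. Hidano, C. Wang, K. Yokoyama, *The Glassey conjecture with radially symmetric data*, J. Math. Pures Appl. 98 (2012).
10. F. John, *Blow-up for quasi-linear wave equations in three space dimensions*, Comm. Pure Appl. Math. 34 (1981).
11. M. Keel, H. Smith, C. Sogge, *Almost global existence for some semilinear wave equations*, J. Anal. Math. 87 (2002).
12. Y. Li, A. Palmieri, *Blow-up results for a Nakao-type problem with a time-dependent damping term and derivative-type nonlinearities*, arXiv:2510.18378.
13. M. Liu, *Quantitative blow-up via renormalized Kato theory: resolving Nakao-type systems*.
14. A. Palmieri, H. Takamura, *A blow-up result for a Nakao-type weakly coupled system with nonlinearities of derivative-type*, arXiv:2201.09462.
15. B. Yordanov, Q. S. Zhang, *Finite time blow up for critical wave equations in high dimensions*, J. Funct. Anal. 231 (2006).
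16. Y. Zhou, *Blow up of solutions to the Cauchy problem for nonlinear wave equations*, Chinese Ann. Math. Ser. B 22 (2001).
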